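\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\F{\mathbb{F}}
\def\T{\mathbb{R}/\mathbb{Z}}\def\e{\epsilon}\def\ee{\mathrm{e}}
\def\FOP{\mathrm{FOP}}\def\VC{\mathrm{VC}}\def\rk{\mathrm{rk}_2}
\def\bias{\mathrm{bias}}\def\Stab{\mathrm{Stab}}
\def\calB{\mathcal{B}}\def\calL{\mathcal{L}}\def\calF{\mathcal{F}}
\def\calI{\mathcal{I}}\def\calN{\mathcal{N}}

\begin{document}
\title{Sharp bounds for higher-order stable arithmetic regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terry and Wolf proved that a subset of $\F_p^n$ with no functional order property of length $k$ is approximated by a quadratic factor whose irregular atoms lie in few linear atoms. The error is $p^{-\psi(q)}$, where $q$ is the number of quadratic forms and $\psi$ is arbitrary. We determine how large $q$ has to be: it is the $(k-1)$-fold iterate of $x\mapsto x+\psi(x)+O_k(1)$, started at $0$. The same upper and lower bounds hold in every degree and every characteristic. In degree two we also bound the number of linear forms explicitly. For constant error $\e$ and a linear rank requirement, $(k-1)\log_p(1/\e)+O_k(1)$ quadratic forms and $\e^{-O(1)}$ linear forms suffice.
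\end{abstract}

\maketitle

\section{Introduction}

This paper is about the size of the decompositions that higher-order stability provides in $G=\F_p^n$. We first recall the linear and quadratic theorems, and then state our results.

\subsection{Stability and arithmetic regularity}
Green's arithmetic regularity lemma \cite{Gr} splits $G$ into boundedly many cosets of a subspace, on most of which a given set is Fourier uniform. Terry and Wolf \cite{TW19} showed that for a stable set no exceptional cosets are needed, and that every density can be made close to $0$ or $1$. Conant, Pillay and Terry \cite{CPT} extended this to all finite groups, with an error that may depend on the index of the subgroup. Conant \cite{Con} then gave a quantitative proof with polynomial bounds.

The higher-order theory rests on the following notion. It was introduced for $s=2$ in \cite{TW21} and is studied for all $s$ in \cite{AACT}.

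\begin{definition}[Functional order property]\label{def:fop}
Let $s,k\geq1$. A set $A\subseteq G$ has \emph{$k$-$\FOP_s$} if there are elements $y^1_j,\dots,y^{s-1}_j,z_j$ for $j\in[k]$, and $x_g$ for each $g:[k]^{s-1}\to[k]$, such that
\[
x_g+y^1_{i_1}+\dots+y^{s-1}_{i_{s-1}}+z_m\in A\iff m\leq g(i)
\]
for all $g$, all $i\in[k]^{s-1}$ and all $m\in[k]$.
\end{definition}

For $s=1$ this is the $k$-order property. For $s=2$ it is equivalent to the definition in \cite{TW21}, with the same $k$.

A \emph{factor of degree $s$} is a finite group $\calB$ of polynomials of degree at most $s$. We write $\calL$ for the subgroup of those of degree less than $s$. The \emph{complexity} of $\calB$ is $(\ell,q)$, where $|\calL|=p^\ell$ and $|\calB/\calL|=p^q$, and its \emph{atoms} are the nonempty joint level sets of its members. For $s=2$, one should think of $\ell$ linear and $q$ quadratic forms. Section \ref{sec:prelim} gives the details, including the definition of rank. Throughout, $\psi:\mathbb N\to[0,\infty)$ and $\omega:[0,\infty)\to[0,\infty)$ are nondecreasing functions.

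\begin{definition}[$\psi$-atomic factor]\label{def:atomic}
A factor $\calB$ of complexity $(\ell,q)$ is \emph{$\psi$-atomic} for $A$ if there is a set $\Sigma$ of atoms of $\calL$ such that
\begin{enumerate}
\item[(a)] the members of $\Sigma$ cover at most $p^{-\psi(q)}|G|$ points;
\item[(b)] $A$ has density in $[0,p^{-\psi(q)})\cup(1-p^{-\psi(q)},1]$ on each atom of $\calB$ outside $\bigcup\Sigma$;
\item[(c)] $|A\Delta Y|\leq p^{-\psi(q)}|G|$ for some union $Y$ of atoms of $\calB$.
\end{enumerate}
\end{definition}

\begin{theorem}[Terry and Wolf \cite{TW21}]\label{thm:TW}
Let $p$ be odd. There are $D_0=D_0(p,k,\psi)$ and $D_1=D_1(p,k,\psi,\omega)$ such that, for large $n$, each $A\subseteq\F_p^n$ with no $k$-$\FOP_2$ has a $\psi$-atomic factor of degree $2$ with $q\leq D_0$, $\ell\leq D_1$ and rank at least $\omega(\ell+q)$.
\end{theorem}

No values for $D_0$ and $D_1$ are stated in \cite{TW21}. The proof obtains $D_0$ by iterating a function that is at least exponential in $\psi$, once for each level of a binary tree deep enough to force a half graph of length $k$. Terry and Wolf also conjecture an analogue in each degree $s\geq3$.

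Bounds are known for the weaker theorem about sets of $\VC_2$-dimension at most $k$, where the error $\e$ is constant and the irregular atoms are unconstrained. There Terry and Wolf \cite{TW25} obtained $q\leq(k+o(1))\log_p(1/\e)$. Sheats and Terry \cite{ST} added a triple exponential bound on $\ell$ for linear $\omega$.

\subsection{Main results}
For an integer $c$, put
\[
\Psi_c(x)=x+\lfloor\psi(x)\rfloor+c,
\]
and write $F^{(j)}$ for the $j$-fold iterate of a function $F$.

\begin{theorem}[Upper bound]\label{thm:main}
For each $k\geq1$ there is an integer $C=C(k)$ such that, for all primes $p$, all $s\geq1$ and all $\psi,\omega$, there is $D_1$ with the following property. For every $n$, each $A\subseteq\F_p^n$ with no $k$-$\FOP_s$ has a $\psi$-atomic factor of degree $s$ with rank at least $\omega(\ell+q)$, with $\ell\leq D_1$, and with
\[
q\leq\Psi_C^{(k-1)}(0).
\]
\end{theorem}

In particular, the conjecture of \cite{TW21} holds in every characteristic. The bound on $q$ depends on neither $p$ nor $s$. It is optimal up to the additive constant, even if the rank condition is dropped.

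\begin{theorem}[Lower bound]\label{thm:lower}
Let $p$ be prime, $s\geq1$ and $k\geq2$. Let $C\geq\log_2(16k)$ be an integer and suppose $\psi(0)\geq C+1$. For every $D_1$ and all sufficiently large $n$, there is $A\subseteq\F_p^n$ with no $k$-$\FOP_s$ for which every $\psi$-atomic factor of degree $s$ with $\ell\leq D_1$ has
\[
q\geq\Psi_{-C}^{(k-1)}(0).
\]
\end{theorem}

Thus for constant error $\e$, the number $p^q$ of atoms inside each lower-order atom is $\Theta_{p,k}(\e^{-(k-1)})$ in the worst case. In the setting of Theorem \ref{thm:TW} we can bound the second parameter at the same time.

\begin{theorem}[Linear complexity]\label{thm:linear}
There is $C'=C'(p,k)$ such that, for $s=2$, Theorem \ref{thm:main} holds with
\[
D_1=\Omega^{(D^*)}\big(p^{\Gamma(D^*)}\big),
\]
where $\Gamma(x)=\lceil C'(x+\psi(x)+1)\rceil$, $D^*=\Gamma^{(k-1)}(0)$ and $\Omega(x)=\omega(x)+C'(x+1)$. For odd $p$, the factor can be generated by linear forms and homogeneous quadratic forms, as in \cite{TW21}.
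\end{theorem}

For constant error $\e\leq1/2$, the function $\Omega$ is iterated $O_{p,k}(\log(1/\e))$ times. If $\omega$ is also linear, this gives $\ell\leq\e^{-O_{p,k,\omega}(1)}$. The next result shows that the bound has the right shape.

\begin{proposition}\label{prop:linlower}
Let $1\leq r\leq k-1$, and let $0=q_0<\dots<q_r$ be integers with $q_{j+1}\leq\psi(q_j)-3$. Suppose $\omega(x)\geq27x$. For all large $n$ there is $A\subseteq\F_p^n$ with no $k$-$\FOP_2$ for which every $\psi$-atomic factor of degree $2$ and rank at least $\omega(\ell+q)$ has
\[
\ell+q\geq(\omega/27)^{(q_r-q_{r-1}-1)}(q_r).
\]
\end{proposition}

Taking $r=1$ shows that logarithmically many iterations are needed for constant error. Taking $r=k-1$ shows that, for rapidly growing $\psi$, the number of iterations must itself be a $(k-1)$-fold iterate. We give no explicit value of $D_1$ for $s\geq3$, and we have not tried to optimize $C(k)$.

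\subsection{The method}
We follow \cite{TW21} in passing to the space of labels of a high-rank factor, showing that the induced colouring is stable along the top-degree coordinates, and pulling back a subgroup. The main new ingredient is a sharp regularity lemma for translation-invariant families of partial Boolean functions, Theorem \ref{thm:stable}. As in \cite{AFZ,Con}, its subgroups come from approximate stabilizers. We measure progress with wide trees in place of binary ones. A refinement of index about $\e^{-t}$ adds $t$ levels to a wide tree, and a wide tree of depth $k$ contains a half graph of length $k$. Wide trees are modelled on the chains of dividing formulas of stability theory.

\medskip
\textbf{Structure of the paper.} Section \ref{sec:prelim} collects background on polynomials. Section \ref{sec:examples} proves the two lower bounds and is not used afterwards. Section \ref{sec:sufficient} gives two ways of finding $k$-$\FOP_s$. Section \ref{sec:proof} reduces the upper bounds to Theorem \ref{thm:stable}, and then proves that theorem.

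\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $[k]=\{1,\dots,k\}$, $\mathbb N=\{0,1,\dots\}$ and $\ee(\theta)=\exp(2\pi i\theta)$. Given $A\subseteq G$ and a partition of $G$, let $\varphi(x)$ be the density of $A$ on the part containing $x$. The \emph{defect} of the partition is
\[
\E\,\varphi(1-\varphi)=\|1_A-\varphi\|_2^2 .
\]
It does not increase under refinement, and it is at most $|A\Delta Y|/|G|$ for every union $Y$ of parts. The defect of a factor is that of its partition into atoms.

\subsection{Polynomial factors}
A \emph{polynomial of degree at most $d$} is a map $P:G\to\T$ with $P(0)=0$ whose differences of order $d+1$ vanish. This includes the nonclassical polynomials of \cite{TZ}. We identify $\F_p$ with $\frac1p\mathbb Z/\mathbb Z$. For $d\geq1$, the $d$-th difference $\partial^dP(h_1,\dots,h_d)$ is a multilinear form with values in $\F_p$, so $pP$ has degree less than $d$. Put $\bias_d(P)=\E\,\ee(\partial^dP)$. The Cauchy--Schwarz inequality gives $|\E\,\ee(P)|^{2^d}\leq\bias_d(P)$.

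The \emph{rank} of a nonzero polynomial of degree exactly $d$ is $-\log_p\bias_d(P)$, which is infinite when $d=1$. The rank of a factor is the least rank of a nonzero member. If $\deg P\leq2$, let $\rk(P)$ be the rank of the bilinear form $\partial^2P$. This equals the rank of $P$ when $\deg P=2$. We have $|\E\,\ee(P)|^2\leq p^{-\rk(P)}$. Since $P$ is linear on the radical of $\partial^2P$, it is a function of at most $\rk(P)+1$ linear forms.

For a factor $\calB$, let $\Lambda=\mathrm{Hom}(\calB,\T)$ be its group of \emph{labels}, and define $\pi:G\to\Lambda$ by $\pi(x)(P)=P(x)$. The atoms are the nonempty sets $B(\lambda)=\pi^{-1}(\lambda)$. The \emph{top group} is the annihilator $\calL^\perp\leq\Lambda$. It is isomorphic to $\F_p^q$.

We use three published results about polynomials.

\begin{fact}[Inverse theorem \cite{TZ}]\label{fact:inverse}
For $0<\eta<1$ there is $c=c(p,s,\eta)>0$ such that every $f:G\to[-1,1]$ with $\|f\|_{U^{s+1}}>\eta$ satisfies $|\E f\ee(P)|\geq c$ for some $P$ of degree at most $s$. For $s=2$ one can take $c=(\eta/2)^{O_p(1)}$, by \cite{GGMT1,GGMT2}.
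\end{fact}

\begin{fact}[High-rank refinement \cite{BFHHL,TZ}]\label{fact:rank}
For all $M$ and $\omega$ there is $M'=M'(p,s,M,\omega)$ such that the atom partition of any factor of degree $s$ with at most $M$ members is refined by that of a factor of degree $s$ with at most $M'$ members, whose complexity $(\ell,q)$ and rank $\rho$ satisfy $\rho\geq\omega(\ell+q)$.
\end{fact}

This is the polynomial regularity lemma of \cite{BFHHL}, combined with the theorem of \cite{TZ} that a polynomial of bounded rank in our sense is a function of boundedly many polynomials of lower degree.

\begin{fact}[Lovett \cite{Lo}]\label{fact:lovett}
If $\deg P,\deg P'\leq s$, then $\bias_s(P+P')\geq\bias_s(P)\bias_s(P')$.
\end{fact}

\section{Alternating sets and lower bounds}\label{sec:examples}

\subsection{The examples}
Fix integers $0=q_0<\dots<q_r=m$. Let $H_j\leq\F_p^m$ consist of the vectors whose first $q_j$ coordinates vanish, put $H_{r+1}=\emptyset$, and let
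\[
S=\bigcup_{j\text{ odd}}(H_j\setminus H_{j+1}).
\]

\begin{lemma}\label{lem:alternating}
If $T=(T_1,\dots,T_m):G\to\F_p^m$ has coordinates of degree at most $s$, then $T^{-1}(S)$ has no $(r+1)$-$\FOP_s$.
\end{lemma}

\begin{proof}
Let $E_j=T^{-1}(H_j)$. Define $A_{r+1}=\emptyset$ and $A_j=E_j\setminus A_{j+1}$, so that $A_1=T^{-1}(S)$ and $A_{j+1}=E_j\setminus A_j$. The empty set has no $1$-$\FOP_s$. It therefore suffices to show that if $A_j$ has $(h+1)$-$\FOP_s$, where $h\geq1$, then $A_{j+1}$ has $h$-$\FOP_s$.

Take witnesses for $A_j$. Given $g':[h]^{s-1}\to[h]$, let $g$ equal $h+1-g'$ on $[h]^{s-1}$ and $h+1$ on the rest of $[h+1]^{s-1}$. Let $g_0$ be constantly $h+1$. For $i\in[h]^{s-1}$ and $u\in[h]$, consider the $(s+1)$-dimensional parallelepiped
\[
\{x_g,x_{g_0}\}+\sum_{t<s}\{y^t_{i_t},y^t_{h+1}\}+\{z_{h+2-u},z_1\}.
\]
All its vertices other than $w=x_g+\sum_ty^t_{i_t}+z_{h+2-u}$ lie in $A_j\subseteq E_j$. Since $T$ has degree at most $s$, also $w\in E_j$. Hence $w\in A_{j+1}$ exactly when $h+2-u>g(i)$, that is, when $u\leq g'(i)$.
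\end{proof}

\subsection{The number of polynomials of top degree}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $r=k-1$ and $q_j=\Psi_{-C}^{(j)}(0)$. Let each $T_i$ be a sum of $\lfloor n/(ms)\rfloor$ multilinear monomials of degree $s$, with no variable used twice in the whole system. Bias is multiplicative over disjoint sets of variables, so $\bias_s(\xi\cdot T)\to0$ as $n\to\infty$ for each $\xi\neq0$. By Lemma \ref{lem:alternating}, $A=T^{-1}(S)$ has no $k$-$\FOP_s$.

Suppose that for infinitely many $n$ there is a $\psi$-atomic factor with $\ell\leq D_1$ and $q<m$. Along a subsequence we may identify all the pairs $(\calB,\calL)$ with one pair of abstract groups. We may also assume that the law of $(T(x),\pi(x))$ converges to a measure $\mu$ on $\F_p^m\times\Lambda$, and that $\bias_s(\xi\cdot T+P)$ converges for each $(\xi,P)\in\F_p^m\times\calB$.

By Fact \ref{fact:lovett}, the pairs with a positive limit form a subgroup $\calN$. It contains $0\times\calL$ and meets $\F_p^m\times0$ trivially. The Fourier transform of $\mu$ vanishes outside $\calN$, so $\mu$ is invariant under $\calN^\perp$. By duality, $\calN^\perp$ lies in $\F_p^m\times\calL^\perp$ and projects onto $\F_p^m$.

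Put $\e=p^{-\psi(q)}\leq1/2$. By (a), along a further subsequence a fixed coset of $\calL^\perp$ labels an atom of $\calL$ outside $\Sigma$ with density at least $p^{-\ell}/2$ in $G$. Choose a label $\lambda$ of positive $\mu$-measure in this coset, and let $\nu$ be the conditional law of the first coordinate given $\lambda$. By invariance, each translate of $\nu$ is the conditional law given some label in the same coset. Thus $\nu$ has at most $p^q$ distinct translates, and by (b) each gives $S$ a measure within $\e$ of $0$ or $1$.

Let $w_j$ be the largest $\nu$-measure of a coset of $H_j$. If $w_j>1/2$, then $\nu$ has at least $p^{q_j}$ translates, so $q\geq q_j$. We prove by induction that $w_j\geq1-j/(4k)$. The case $j=r$ then contradicts $q<m$.

We have $w_0=1$. Assume the bound for some $j<r$, and translate $\nu$ so that $\nu(H_j)=w_j$. Put $\Delta=q_{j+1}-q_j$. As $q\geq q_j$, we have $\e\leq p^{-\Delta-C}$. Choose $a,a'$ from $\nu$ and $b$ uniformly from $H_j$, independently. With probability at least $w_j(w_j-w_{j+1})$, the points $a,a'$ lie in different cosets of $H_{j+1}$ inside $H_j$. In that case $1_S(a+b)\neq1_S(a'+b)$ whenever one of $a+b$, $a'+b$ lies in $H_{j+1}\setminus H_{j+2}$. These are two disjoint events in $b$, each of probability at least $p^{-\Delta}/2$. Therefore
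\[
p^{-\Delta}w_j(w_j-w_{j+1})\leq\P\big(1_S(a+b)\neq1_S(a'+b)\big)\leq2\e,
\]
and $w_j-w_{j+1}\leq4p^{-C}\leq1/(4k)$.
\end{proof}

\subsection{The number of linear forms}

\begin{proof}[Proof of Proposition \ref{prop:linlower}]
Put $\Delta=q_r-q_{r-1}$, $x_1=m$ and $x_{i+1}=\omega(x_i)/27\geq x_i$. Let the $T_i$ be sums of products of two variables, with no variable used twice. Arrange that $\rk(T_i)>16x_\Delta$ for $i\leq q_{r-1}$, and that
\[
16x_i<\rk(T_{q_{r-1}+i})\leq16x_i+2\qquad(i\in[\Delta]).
\]
Let $A=T^{-1}(S)$. Suppose that $\calB$ is a factor as in the statement with $x:=\ell+q<x_\Delta$, and put $X=\max(x,m)\leq x_\Delta$.

Suppose $q\geq q_{j-1}$, and let $\xi\neq0$ be supported on the first $q_j$ coordinates. Since $1_S=\sum_{i=1}^r(-1)^{i+1}1_{H_i}$, the Fourier coefficient of $1_S$ at $\xi$ has modulus at least $p^{-q_j}/2$. Also $|\E\,\ee(\xi'\cdot T)|\leq p^{-8m}$ for all $\xi'\neq0$. Hence $|\E1_A\ee(\xi\cdot T)|\geq\frac38p^{-q_j}$. The set $Y$ in (c) satisfies $|A\Delta Y|\leq p^{-q_j}|G|/8$, so $|\E1_Y\ee(\xi\cdot T)|\geq p^{-m}/4$. Expanding $1_Y$ in the characters of $\Lambda$, we find $P_\xi\in\calB$ with $|\E\,\ee(\xi\cdot T-P_\xi)|\geq p^{-m-x-2}$. Thus
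\[
\rk(\xi\cdot T-P_\xi)\leq8X.
\]
Put $P_0=0$. If $j<r$ or $x<m$, then all the nonzero forms $\xi\cdot T$ in question have rank above $16X$. The $P_\xi$ are then distinct modulo $\calL$, and so $q\geq q_j$.

By induction, $P_\xi$ exists for every $\xi\in\F_p^m$. Moreover $x<m$ would give $q\geq m$, which is absurd. So $X=x$, and $x_i\leq x<x_{i+1}$ for some $i<\Delta$. The member $P$ of $\calB$ that approximates $T_{q_{r-1}+i+1}$ now satisfies
\[
0<\rk(P)\leq16x_{i+1}+2+8x<27x_{i+1}\leq\omega(x),
\]
contrary to the rank assumption.
\end{proof}

\section{Sufficient conditions for $k$-$\FOP_s$}\label{sec:sufficient}

Let $\calI$ be the set of triples $\iota=(g,i,m)$ in Definition \ref{def:fop}, and put $N=|\calI|$. Write $w_\iota$ for the corresponding sum, and put $\chi(\iota)=1_{m\leq g(i)}$. In this section the variables $x_g,y^t_j,z_m$ are independent and uniform in $G$.

\subsection{Approximation by a factor}
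Our first lemma adapts an argument of Lov\'asz and Szegedy \cite{LS} for graphs that omit a bipartite pattern.

\begin{lemma}\label{lem:approx}
Suppose $A$ has no $k$-$\FOP_s$, and let $0<\beta\leq1/2$. There is a factor of degree $s$ with defect at most $\beta$ and at most $p^M$ members, where $M=M(p,s,k,\beta)$. For $s=2$ one can take $M=\beta^{-O_{p,k}(1)}$.
\end{lemma}

\begin{proof}
Put $\eta=\beta^N/N$. Start with the trivial factor, and let $\varphi$ denote the conditional expectation of $1_A$ on the current atoms. While $\|1_A-\varphi\|_{U^{s+1}}>\eta$, adjoin the polynomial supplied by Fact \ref{fact:inverse}. This multiplies the size of the factor by at most $p^s$ and increases $\|\varphi\|_2^2$ by at least $c^2$. So we stop within $c^{-2}$ steps.

Write $F^{[1]}=F$ and $F^{[0]}=1-F$. Then
\[
0=\E\prod_\iota1_A^{[\chi(\iota)]}(w_\iota)\geq\E\prod_\iota\varphi^{[\chi(\iota)]}(w_\iota)-N\eta\geq\big(\E\,\varphi(1-\varphi)\big)^N-N\eta .
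\]
For the first inequality, replace the terms one at a time. Every other term omits one of the $s+1$ variables of $w_\iota$, so the Gowers--Cauchy--Schwarz inequality bounds each change by $\eta$. For the second, bound each term below by $\varphi(1-\varphi)$, and apply Jensen's inequality to each of the $s+1$ classes of variables. The defect is therefore at most $\beta$.
\end{proof}

\subsection{A counting lemma}
The next lemma is a variant of the equidistribution theorem of \cite{BFHHL}, with a weight at one vertex.

\begin{lemma}\label{lem:equi}
Let $\calB$ have degree $s$ and rank at least $\rho$. Let $x,h_1,\dots,h_r$ be independent and uniform in $G$, and put $x_I=x+\sum_{i\in I}h_i$. Let $P_I\in\calB$ for $I\subseteq[r]$, and fix $J\subseteq[r]$. Then either $\sum_IP_I(x_I)$ is identically equal to $P(x_J)$ for some $P\in\calB$, or
\[
\Big|\E\,b(x_J)\,\ee\Big(\sum_IP_I(x_I)\Big)\Big|\leq p^{-\rho/2^s}\quad\text{for all }b:G\to[0,1].
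\]
\end{lemma}

\begin{proof}
By reflecting the cube, assume $J=\emptyset$. If $P_I\neq0$ and $|I|>\deg P_I$, then the alternating sum of $P_I(x_{I'})$ over $I'\subseteq I$ vanishes. We may then replace $P_I(x_I)$ by terms indexed by proper subsets of $I$. Doing this in decreasing order of $|I|$, we arrange that $|I|\leq\deg P_I$ whenever $P_I\neq0$.

If only $P_\emptyset$ remains, the first alternative holds. Otherwise let $d$ be the largest degree of a $P_I$ with $I\neq\emptyset$, and choose such an $I$ of degree $d$ that is maximal under inclusion. Apply Weyl differencing $d$ times in the variables $h_i$ with $i\in I$, using each at least once. This removes $b$ and all terms indexed by sets not containing $I$. It also removes the terms indexed by proper supersets of $I$, whose degrees are less than $d$. The $2^d$-th power of the absolute value of our average is thus at most $\bias_d(P_I)\leq p^{-\rho}$.
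\end{proof}

Call a factor \emph{regular} if its rank is at least $\rho=C_0(\ell+q+1)$, where $C_0=C_0(s,k)$ is large enough that
\begin{equation}\label{eq:regular}
p^{-\rho/2^s}\leq|\calB|^{-N}/(100N).
\end{equation}
By Fourier inversion, each $B(\lambda)$ then has size $(1\pm0.01)|G|/|\calB|$. The following extends the sufficient condition for $\FOP_2$ in \cite{TW21}. Put $\zeta_0=1/(4N)$.

\begin{proposition}[Sufficient condition for $\FOP_s$]\label{prop:count}
Let $\calB$ be a regular factor of degree $s$. Let $\lambda_1,\dots,\lambda_k\in\Lambda$ and $t_1,\dots,t_k\in\calL^\perp$. If the density of $A$ on $B(\lambda_m+t_j)$ is within $\zeta_0$ of $1_{m\leq j}$ for all $m,j\in[k]$, then $A$ has $k$-$\FOP_s$.
\end{proposition}

\begin{proof}
For $\iota=(g,i,m)$ put $\lambda_\iota=\lambda_m+t_{g(i)}$. Let $\calN$ be the group of tuples $(P_\iota)\in\calB^{\calI}$ for which $\sum_\iota P_\iota(w_\iota)$ vanishes identically, and take such a tuple. Setting every variable but $z_m$ to zero shows that $\sum_{g,i}P_{g,i,m}=0$ for each $m$. Taking differences in the $s$ variables $x_g,y^1_{i_1},\dots,y^{s-1}_{i_{s-1}}$ shows that $\sum_mP_{g,i,m}\in\calL$ for each $g$ and $i$. Consequently $\sum_\iota\lambda_\iota(P_\iota)=0$.

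Let $\mathcal E$ be the event that $w_\iota\in B(\lambda_\iota)$ for all $\iota$, and put $\kappa=|\calN||\calB|^{-N}$. Fix $\iota$ and $b:G\to[0,1]$, and expand $1_{\mathcal E}$ in the characters of $\Lambda^{\calI}$. Lemma \ref{lem:equi} applies to each term, since adding a common uniform variable to all the $z_m$ does not change their joint law. Its first alternative holds precisely for the tuples obtained from a member of $\calN$ by adding some $P\in\calB$ in position $\iota$. Summing these terms, and using \eqref{eq:regular} for the rest, gives
\[
\E\,b(w_\iota)1_{\mathcal E}=\kappa|\calB|\,\E\,b1_{B(\lambda_\iota)}\pm\frac{\kappa}{100N}.
\]
Taking $b=1$ gives $\P(\mathcal E)\geq0.98\kappa$. Taking $b$ to be the indicator of $\{1_A\neq\chi(\iota)\}$ shows that $\mathcal E$ occurs together with $1_A(w_\iota)\neq\chi(\iota)$ with probability at most $0.27\kappa/N$. Hence some choice of the variables has $1_A(w_\iota)=\chi(\iota)$ for every $\iota$.
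\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:linear}}\label{sec:proof}

\subsection{A stable regularity lemma for partial functions}
Let $Z$ be a finite abelian group. A \emph{$\gamma$-partial family} on $Z$ is a set $\calF$ of functions $Z\to\{0,1,*\}$, closed under translation, each of which equals $*$ on at most $\gamma|Z|$ points. It is \emph{$k$-stable} if there are no $a_1,\dots,a_k\in Z$ and $f_1,\dots,f_k\in\calF$ with $f_j(a_i)=1_{i\leq j}$ for all $i,j$. A subgroup $H$ is \emph{$\e$-pure} if each $f\in\calF$ takes one of the values $0,1$ on more than $(1-\e)|H|$ points of $H$. By translation, the same then holds on every coset.

\begin{theorem}\label{thm:stable}
For each $k$ there is $C_*=C_*(k)\geq2$ with the following property. Let $\e:[1,\infty)\to(0,1]$ be nonincreasing, and put
\[
m_0=1,\qquad m_{j+1}=C_*m_j/\e(m_j),\qquad m=\min(m_{k-1},|Z|).
\]
If $\calF$ is a $k$-stable $\gamma$-partial family on $Z$ with $\gamma\leq\e(m)^k/(C_*m)$, then some subgroup $H$ of index at most $m_{k-1}$ is $\e([Z:H])$-pure.
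\end{theorem}

The proof occupies Sections \ref{ss:fans}--\ref{ss:iterate}. We first derive the main results from it.

\subsection{Reduction to Theorem \ref{thm:stable}}
A \emph{$Z$-partition} is a partition of $G$ into nonempty cells, together with a free action $B\mapsto B^t$ of $Z$ on the set of cells, such that cells in the same orbit have sizes within a factor of $2$. For $H\leq Z$, an \emph{$H$-block} is the union of the cells in an $H$-orbit. The partition is \emph{$(k,\zeta)$-stable} if there are no cells $B_1,\dots,B_k$ and $t_1,\dots,t_k\in Z$ for which the density of $A$ on each $B_i^{t_j}$ is within $\zeta$ of $1_{i\leq j}$.

Put $C=2+\lceil\log_2(4C_*)\rceil$ and $D=\Psi_C^{(k-1)}(0)$.

\begin{proposition}\label{prop:reduce}
For $\zeta>0$ there is $C_1=C_1(k,\zeta)\geq1$ such that the following holds with $\Phi(x)=C_1(x+\psi(x)+1)$. Let $Z\cong\F_p^{q'}$, and suppose that a $(k,\zeta)$-stable $Z$-partition has defect at most $p^{-\Phi(\min(q',D))}$. Then there is $H\leq Z$ of codimension $q\leq D$ for which conditions (a)--(c) of Definition \ref{def:atomic} hold, with $Z$-blocks in place of atoms of $\calL$ and $H$-blocks in place of atoms of $\calB$.
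\end{proposition}

\begin{proof}
Take $\e(u)=\frac14p^{-\psi(\lfloor\log_pu\rfloor)}$ in Theorem \ref{thm:stable}. Then $\lfloor\log_pm_{j+1}\rfloor\leq\Psi_C(\lfloor\log_pm_j\rfloor)$, so $\lfloor\log_pm\rfloor\leq\min(q',D)$. Put $\gamma=\min(\zeta,\e(m)^k/(C_*m))$. If $C_1$ is large, the defect is at most $\gamma^3/4$.

Give a cell the value $0$ if the density of $A$ on it is at most $\gamma$, the value $1$ if the density is at least $1-\gamma$, and the value $*$ otherwise. The cells with value $*$ cover at most $\gamma^2|G|/2$ points. Let $\Sigma$ consist of the $Z$-blocks in which more than a $\gamma$-fraction of the cells have value $*$. These blocks cover at most $\gamma|G|$ points.

For each cell $B$ outside $\bigcup\Sigma$, let $f_B(t)$ be the value of $B^t$. These functions form a $\gamma$-partial family. It is $k$-stable, since reversing both indices of a half graph gives the pattern forbidden by $(k,\zeta)$-stability. Let $H$ be given by Theorem \ref{thm:stable}. Its codimension $q$ is at most $D$, and it is $\e'$-pure for $\e'=p^{-\psi(q)}/4\geq\gamma$. On every $H$-block outside $\bigcup\Sigma$, the density of $A$ is within $2\e'+\gamma\leq3\e'$ of $0$ or $1$. Rounding these densities gives a union $Y$ of $H$-blocks with $|A\Delta Y|\leq(3\e'+\gamma)|G|\leq p^{-\psi(q)}|G|$.
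\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\zeta=\zeta_0$ in Proposition \ref{prop:reduce}. Lemma \ref{lem:approx} and Fact \ref{fact:rank} give a regular factor $\calB$ of bounded complexity $(\ell,q')$, with rank at least $\omega(\ell+q')$ and defect at most $p^{-\Phi(D)}$. Its atoms form a $Z$-partition for the top group $Z$. This partition is $(k,\zeta_0)$-stable by Proposition \ref{prop:count}.

Let $H$ and $q$ be given by Proposition \ref{prop:reduce}. The annihilator $H^\perp\leq\calB$ contains $\calL$, has complexity $(\ell,q)$, and has rank at least $\omega(\ell+q')\geq\omega(\ell+q)$. Its atoms are the $H$-blocks, and the atoms of $\calL$ are the $Z$-blocks. So $H^\perp$ is the required factor.
\end{proof}

\subsection{The linear complexity}
Regularizing the whole factor from Lemma \ref{lem:approx} would require too many iterations of $\omega$. We first discard most of its quadratic forms, using a partition whose linear conditions vary from coset to coset.

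\begin{proof}[Proof of Theorem \ref{thm:linear}]
Implied constants depend on $p$ and $k$. Put $\zeta=\zeta_0/(2k^2)$, and let $\Phi$ be as in Proposition \ref{prop:reduce}. Let $D'$ and $\Phi'$ be defined like $D$ and $\Phi$, with $\Phi$ in place of $\psi$. If $C'$ is large, then $D'\leq D^*$. Lemma \ref{lem:approx} gives a factor $\calB_0$, with label map $\pi$, of defect at most $p^{-\Phi'(D')}$ and size at most $p^M$, where $1\leq M\leq p^{O(D'+\psi(D')+1)}$.

\emph{Step 1: a $Z$-partition.} Put $\rho=C_2M$, with $C_2$ large in terms of $k$. Start with $V=G$. Whenever some $P\in\calB_0$ has $0<\rk(P|_V)<\rho$, replace $V$ by the radical of $\partial^2P|_V$. This strictly enlarges the group
\[
\calL_0=\{P\in\calB_0:\rk(P|_V)=0\}.
\]
So the process ends with $V$ of codimension at most $M\rho$. Let $Z=\calL_0^\perp$, which is elementary abelian since $p\calB_0\subseteq\calL_0$.

For $P\in\calL_0$, the map $v\mapsto P(w+v)-P(w)=P(v)+\partial^2P(w,v)$ is linear on $V$ and depends only on $w+V$. Let $V_w$ be the common kernel of these maps. It has codimension at most $M$ in $V$. Suppose $U\leq V_w$ has codimension at most $(k+1)M$ in $V$. Then $\pi-\pi(w)$ maps $w+U$ into $Z$, and every $P\in\calB_0\setminus\calL_0$ has
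\begin{equation}\label{eq:rankU}
\rk(P|_U)\geq\rho-2(k+1)M.
\end{equation}
By Fourier inversion, each value in $Z$ is taken on $(1\pm\frac13)|U|/|Z|$ points of $w+U$.

It follows that the nonempty level sets of $w\mapsto(w+V,\pi(w))$ form a $Z$-partition, where $Z$ acts by translating the label. Its $Z$-blocks are the cosets $w+V_w$, and its defect is at most that of $\calB_0$.

\emph{Step 2: this partition is $(k,\zeta)$-stable.} Suppose that $B_1,\dots,B_k$ and $t_1,\dots,t_k$ show otherwise. Choose $w_i\in B_i$, and put $U=V_0\cap V_{w_1}\cap\dots\cap V_{w_k}$. Let $U_i$ be a random coset of $U$ in $w_i+V_{w_i}$. The possible sets $U_i\cap B_i^{t_j}$ have sizes within a factor of $2$, so the expected proportion of points in this set with $1_A\neq1_{i\leq j}$ is at most $2\zeta$. Fix cosets for which all $k^2$ proportions are at most $\zeta_0$.

Let $G'$ be the span of $U_1\cup\dots\cup U_k$, so that $\dim(G'/U)\leq k$. Let $P_1,\dots,P_r$ lift a basis of $\calB_0/\calL_0$. Let $\calB'$ be the factor on $G'$ generated by their restrictions and by the linear forms vanishing on $U$. Each $pP_u$ is such a linear form, since $U\leq V_0$. By \eqref{eq:rankU}, $\calB'$ is regular, with $\ell\leq k$ and $q=r\leq M$. Evaluation at $P_1,\dots,P_r$ identifies its top group with $Z$. The members of $\calL_0$ are constant on each $U_i$. Hence the sets $U_i\cap B_i^{t_j}$ are atoms of $\calB'$ with labels of the form $\lambda_i+t_j$. Proposition \ref{prop:count} now gives $k$-$\FOP_2$ in $A\cap G'$, a contradiction.

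\emph{Step 3: regularization.} Apply Proposition \ref{prop:reduce} with $\Phi$ in place of $\psi$. We obtain $H\leq Z$ of codimension $q'\leq D'$ and a union $Y$ of $H$-blocks with $|A\Delta Y|\leq p^{-\Phi(q')}|G|$. The $H$-blocks are determined by the cosets of $V$, at most $M$ generators of $\calL_0$, and $q'$ further polynomials. Each $P\in\calL_0$ has $\rk(P)\leq2M\rho$, so it is a function of $O(M^2)$ linear forms. Thus $Y$ is a union of atoms of a factor with $\ell+q=O(M^3)$ and $q\leq q'$. If $p$ is odd, also adjoin the linear parts of its quadratic generators.

Write $x=\ell+q$ for the current total complexity. Suppose that a member $P$ of degree $2$ has $\rk(P)<\max(\omega(x),C_0(x+1))$. Pass to a subgroup of index $p$ that contains $\calL$ but not $P$, and adjoin at most $\rk(P)+1$ linear forms that determine $P$. This refines the atoms, lowers $q$ by one, and replaces $x$ by at most $\Omega(x)$.

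After at most $q'$ steps we have a regular factor of complexity $(\ell,q'')$ and rank at least $\omega(\ell+q'')$. Here $q''\leq q'$, and $\ell\leq\Omega^{(D^*)}(p^{\Gamma(D^*)})$ if $C'$ is large. Its defect is at most $p^{-\Phi(q')}\leq p^{-\Phi(\min(q'',D))}$. We can therefore apply Proposition \ref{prop:reduce} again, now with $\psi$, and finish as in the proof of Theorem \ref{thm:main}. For odd $p$, every step preserves the property that $\calL$ contains the linear part of each member. This gives the last assertion.
\end{proof}

\subsection{From wide trees to half graphs}\label{ss:fans}
We turn to Theorem \ref{thm:stable}. If $k=1$, no member of $\calF$ takes the value $1$, and $H=Z$ works. From now on $k\geq2$ and $\calF$ is a $k$-stable $\gamma$-partial family on $Z$. For $H\leq Z$ put $\gamma_H=\gamma[Z:H]$. This bounds the proportion of stars on any coset of $H$.

We regard $[W]^r$ as the set of leaves of a tree, ordered lexicographically. A \emph{subtree of width $w$} contains the root and exactly $w$ children of each of its non-leaf nodes. We need a standard form of Ramsey's theorem.

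\begin{lemma}\label{lem:ramsey}
If $W$ is large in terms of $r,w,c$, then each $c$-colouring of the pairs from $[W]^r$ has a subtree of width $w$ on which the colour of a pair depends only on the first place where its members differ.
\end{lemma}

\begin{proof}
A colouring of the leaves of a wide enough tree is constant on a subtree of prescribed width, by the pigeonhole principle at each level. The same holds for pairs with one leaf in each of two trees. To see this, cut the first tree down to a large fixed width, colour each leaf of the second by its vector of colours, and treat the second tree and then the first. Now fix many children of the root. Apply the two-tree statement to each pair of them in turn, and apply induction on $r$ below each. Ramsey's theorem and the pigeonhole principle then select $w$ suitable children.
\end{proof}

\begin{definition}[Fan]
A \emph{fan of depth $r$} consists of points $a_\sigma\in Z$ for $\sigma\in[W]^r$, functions $f_\tau\in\calF$ for $\tau\in[W]^j$ with $j\in[r]$, and colours $\chi_1,\dots,\chi_r\in\{0,1\}$. A pair $(\tau,\sigma)$ with $|\tau|=j$ is \emph{prescribed} if $\tau$ and $\sigma$ agree in their first $j-1$ places. Its \emph{prescribed value} is $\chi_j$ if $\sigma_j=\tau_j$, and $1-\chi_j$ otherwise. The fan is \emph{exact} if no $f_\tau(a_\sigma)$ equals $*$, and $f_\tau(a_\sigma)$ has the prescribed value for every prescribed pair.
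\end{definition}

A \emph{ladder of length $r$} consists of points $a_0,\dots,a_r$ and functions $f_1,\dots,f_r$ with $f_j(a_i)=1_{i<j}$. By stability, $\calF$ has no ladder of length $k$.

\begin{lemma}\label{lem:fan}
If $W=W(k)$ is large enough, every exact fan of depth $r\leq k$ contains a ladder of length $r$.
\end{lemma}

\begin{proof}
Colour a pair $\sigma<\sigma'$ by the values $f_{\sigma|j}(a_{\sigma'})$ and $f_{\sigma'|j}(a_\sigma)$ for $j\in[r]$. Lemma \ref{lem:ramsey} gives a subtree of width $2k$ on which these equal $u_j(i)$ and $u'_j(i)$, where $i$ is the first place at which the leaves differ. We work inside this subtree.

Suppose $u_j(i)\neq u'_j(i)$. Take $2k$ leaves, any two of which first differ at place $i$. Using them alternately for points $a_\sigma$ and functions $f_{\sigma|j}$, in increasing or decreasing order, contradicts $k$-stability. Hence $u_j(i)=u_j'(i)$.

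We claim that for each $J\subseteq[r]$, and each node $\tau$ with $|\tau|<j$ for all $j\in J$, there is a ladder of length $|J|$ indexed below $\tau$ whose functions come from levels in $J$. For $J=\emptyset$, take one leaf. Otherwise let $i=\min J$, extend $\tau$ to length $i-1$, and take two children $\tau^0,\tau^1$. For $c\in\{0,1\}$ put
\[
J_c=\{j\in J\setminus\{i\}:u_j(i)=c\}.
\]
By induction on $|J|$, there is a ladder for $J_c$ below $\tau^c$. The functions of the first ladder equal $0$ on the points of the second, and the functions of the second equal $1$ on the points of the first. One of $f_{\tau^0},f_{\tau^1}$ equals $1$ below $\tau^0$ and $0$ below $\tau^1$. Placing it between the two ladders gives a ladder of length $|J_0|+1+|J_1|=|J|$. Now take $J=[r]$.
\end{proof}

Fix this $W$, and put $\eta=1/(4kW^{2k})$. A fan of depth at most $k$ has at most $kW^{2k}$ pairs $(\tau,\sigma)$. For $K\leq H\leq Z$ and $t\geq1$, write $H\to_tK$ if there is a fan of depth $t$ with points in $H$ such that, for each prescribed pair, $f_\tau$ takes the prescribed value on at least $(1-\eta)|K|$ points of $a_\sigma+K$.

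\begin{lemma}\label{lem:compose}
Let $H_1\geq K_1\geq H_2\geq\dots\geq H_u\geq K_u$, with $H_i\to_{t_i}K_i$ for all $i$ and $\gamma_{K_u}\leq\eta$. Then $\sum_it_i\leq k-1$. If in addition some $f\in\calF$ equals $1$ on at least $(1-\eta)|K_0|$ points of a subgroup $K_0\geq H_1$, then $\sum_it_i\leq k-2$.
\end{lemma}

\begin{proof}
We define a random fan of depth $\sum_it_i$, with points in $H_1$, by recursion on $u$. For $u=0$ it is the single point $0$. Otherwise take the fan for $H_1\to_{t_1}K_1$, and attach to each leaf $\sigma$ an independent copy of the random fan for the rest of the chain. Translate the points and functions of that copy by $a_\sigma+x_\sigma$, where the $x_\sigma$ are independent and uniform in $K_1$.

Every point below $\sigma$ is uniform on $a_\sigma+K_1$. By induction, each prescribed pair has the wrong value with probability at most $\eta$. Every point also has a summand that is uniform in $K_u$ and independent of its other summands and of all the functions. So each pair has value $*$ with probability at most $\eta$.

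Keep the first $r=\min(k,\sum_it_i)$ levels, with one point below each node of level $r$. The result is exact with probability at least $1/2$, so Lemma \ref{lem:fan} gives $r\leq k-1$.

For the second assertion, choose $x$ uniformly in $K_0$. With probability at least $3/4$, the function $f(x+\cdot)$ equals $1$ at all the retained points. Appending it to a ladder of length $k-1$ would contradict $k$-stability.
\end{proof}

\subsection{Stabilizers}
For $f\in\calF$, $H\leq Z$ and $h\in H$, put
\[
\|h\|_{f,H}=\P_{x\in H}\big(f(x+h)\neq f(x)\big).
\]
This is subadditive in $h$. We will show that elements of very small norm generate a subgroup of small norm. This is a version of the gap phenomenon in \cite{Con}, and we need it with only a constant loss. We use the following theorem.

\begin{fact}[Hodges \cite{Ho}]\label{fact:hodges}
There is $d=d(k)$ such that a $k$-stable family has no functions $f_\tau$ $(\tau\in\{0,1\}^{<d})$ and points $a_\sigma$ $(\sigma\in\{0,1\}^d)$ with all values $f_\tau(a_\sigma)$ in $\{0,1\}$, and with $f_\tau(a_\sigma)=\sigma_{|\tau|+1}$ whenever $\sigma$ extends $\tau$.
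\end{fact}

Put $c_0=1/(2^{d+1}(d+1))$ and $c_1=(c_0/2)^d$.

\begin{lemma}\label{lem:binary}
There are no subgroups $L_1\geq\dots\geq L_d$, functions $f_i\in\calF$ and elements $h_i\in L_i$ such that, writing $\|\cdot\|_i=\|\cdot\|_{f_i,L_i}$, we have for all $i$
\[
\|h_i\|_i>0,\qquad\gamma_{L_i}\leq c_0\|h_i\|_i,\qquad\|h_j\|_i\leq c_0\|h_i\|_i\quad(j>i).
\]
\end{lemma}

\begin{proof}
For a binary string $\sigma$ put $a_\sigma=\sum_j\sigma_jh_j$. Given $\tau$ of length $i-1$, let $f_\tau=f_i(x-a_\tau+\cdot)$ with $x$ uniform in $L_i$. With probability $\|h_i\|_i$ we have $f_i(x)\neq f_i(x+h_i)$. For a leaf $\sigma$ extending $\tau$, the value $f_\tau(a_\sigma)$ differs from $f_i(x+\sigma_ih_i)$ with probability at most $dc_0\|h_i\|_i$. For any leaf, it equals $*$ with probability at most $c_0\|h_i\|_i$. These bad events have total probability at most $\|h_i\|_i/2$.

So we can choose $x$ such that $f_\tau$ has no star on the leaves, and takes two different constant values below the two children of $\tau$. After interchanging children where necessary, this contradicts Fact \ref{fact:hodges}.
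\end{proof}

\begin{corollary}\label{cor:gap}
Let $\theta>0$ and $\gamma_H\leq c_1\theta$. Then $\|h\|_{f,H}\leq\theta$ throughout the subgroup generated by $\{h\in H:\|h\|_{f,H}\leq c_1\theta\}$.
\end{corollary}

\begin{proof}
Suppose a sum of generators has norm above $\theta$. For each $u\in[c_1\theta,\theta]$, the first partial sum of norm at least $u$ has norm at most $2u$. Taking $u=(c_0/2)^{i-1}\theta$ for $i\in[d]$ gives elements $h_i$ that contradict Lemma \ref{lem:binary}, with $f_i=f$ and $L_i=H$.
\end{proof}

For the next two lemmas, fix $f\in\calF$, $H\leq Z$ and $\chi\in\{0,1\}$. Put
\[
S=\{x\in H:f(x)=\chi\},\qquad\alpha=|S|/|H|,\qquad\Stab(\delta)=\{h\in H:\|h\|_{f,H}\leq\delta\alpha\},
\]
and assume $\alpha>0$. The first lemma turns each factor of $\alpha$ in the size of a stabilizer into a level of a fan.

\begin{lemma}\label{lem:sample}
For $\delta\in(0,1)$ there is $\delta'=\delta'(k,\delta)\in(0,\delta/4]$ with the following property. Suppose $t\in[k]$, $\gamma_H\leq\delta'\alpha$ and $|\Stab(\delta)|<\delta'\alpha^{t-1}|H|$. Then for each $R\subseteq H$ with $|R|\leq\delta'|S|$, there is an exact fan of depth $t$ with points $a_\sigma\in H$ and functions $f(\cdot-b_\tau)$, where $b_\tau\in H$, such that no difference $a_\sigma-b_\tau$ lies in $R$.
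\end{lemma}

\begin{proof}
Let $M$ be a large integer depending on $k$ and $\delta$, and put
\[
\kappa=2^{-(M+1)W^k},\qquad\theta=\eta\kappa,\qquad\delta'=\tfrac14\min\big(\delta,(4M)^{-k}\theta^M\big).
\]
Choose $a\in H$ and $s_1,\dots,s_M\in S$ uniformly and independently. Put $b_i=a-s_i$, $X_0=H$ and $X_i=X_{i-1}\cap(b_i+S)$. Given $b_1,\dots,b_i$, the point $a$ is uniform on $X_i$. Let $\rho_i=|X_i|/|X_{i-1}|$.

\emph{Step 1: $|X_M|\leq2|\Stab(\delta)|$ with probability at least $3/4$.} We use the double sampling argument from the $\e$-net theorem \cite{HW}. Given all the choices so far, choose $a'$ uniformly in $X_M$, and put $h=a'-a$. Then $s_i+h\in S$ for all $i\leq M$. Take further independent uniform $s_{M+1},\dots,s_{2M}\in S$.

Since $\|h\|_{f,H}\leq2\alpha\P_{x\in S}(x+h\notin S)+2\gamma_H$, each $h\notin\Stab(\delta)$ has $\P_{x\in S}(x+h\notin S)>\delta/4$. For such $h$, Chebyshev's inequality shows that with probability at least $3/4$, at least $\delta M/8$ of the new points $s_i+h$ lie outside $S$. With probability at least $1-M\delta'\geq3/4$, none of them has value $*$. Hence $\P(h\notin\Stab(\delta))\leq2\P(\mathcal E)$, where $\mathcal E$ is the following event: for some $g\in H$, the vector $(f(s_i+g))_{i\leq2M}$ has no star, has at least $\delta M/8$ entries equal to $1-\chi$, and has all of these in its second half.

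Fix $s_1,\dots,s_{2M}$. By stability, the vectors without stars shatter no $k$ coordinates. By the Sauer--Shelah lemma there are at most $(2M+1)^k$ of them. Interchanging $s_i$ and $s_{M+i}$ independently at random gives $\P(\mathcal E)\leq(2M+1)^k2^{-\delta M/8}\leq1/16$. On the other hand, if $|X_M|>2|\Stab(\delta)|$, then $h\notin\Stab(\delta)$ with conditional probability at least $1/2$. This completes the step.

\emph{Step 2: $t$ of the ratios are small.} Given $b_1,\dots,b_{i-1}$, each value of $b_i$ has probability $\rho_i/|S|$, where $\rho_i$ is the ratio it produces. There are at most $|H|$ values, so $\P(\rho_i\leq\alpha/(4M))\leq1/(4M)$. Thus with probability at least $1/2$, all the $\rho_i$ exceed $\alpha/(4M)$ and
\[
\prod_{i\leq M}\rho_i=\frac{|X_M|}{|H|}<2\delta'\alpha^{t-1}<\Big(\frac\alpha{4M}\Big)^{t-1}\theta^M .
\]
In that case at least $t$ of the $\rho_i$ are at most $\theta$. We may therefore fix $i_1<\dots<i_t$ such that the event $\mathcal G=\{\rho_{i_j}\leq\theta\text{ for all }j\}$ has probability at least $2^{-M-1}$.

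\emph{Step 3: branching.} Generate $b_1,\dots,b_M,a$ in this order, but split the process into $W$ conditionally independent continuations just before each of $b_{i_1},\dots,b_{i_t}$. Each $\sigma\in[W]^t$ then indexes a run with the original law. Let $a_\sigma$ be its last point. For $|\tau|=j$, let $b_\tau$ be the value of $b_{i_j}$ in the runs through $\tau$. By Jensen's inequality at each split, all the runs lie in $\mathcal G$ with probability at least $\P(\mathcal G)^{W^t}\geq\kappa$.

If $\sigma$ extends $\tau$, then $a_\sigma-b_\tau\in S$. Suppose instead that they first differ at place $j=|\tau|$. Given a run through $\tau$, the point $a_\sigma$ is uniform on the common set $X_{i_j-1}$. So the probability that this run lies in $\mathcal G$ and $a_\sigma-b_\tau\in S$ is at most $\theta$.

Finally, take any pair $(\tau,\sigma)$. Choose a leaf $\sigma'$ extending $\tau$, with $\sigma'=\sigma$ if possible. The difference $a_{\sigma'}-b_\tau$ is uniform on $S$. It is independent of $a_{\sigma'}$ together with the earlier $b_i$ of that run. If $\sigma\neq\sigma'$, the run $\sigma$ splits off before $b_\tau$ is generated. In either case $a_{\sigma'}-b_\tau$ is independent of $a_\sigma-a_{\sigma'}$. Hence $a_\sigma-b_\tau$ takes each value with probability at most $1/|S|$, and lies in $R\cup f^{-1}(*)$ with probability at most $2\delta'\leq2\theta$.

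These bad events have total probability at most $3kW^{2k}\theta<\kappa$. Any outcome that avoids them and has all runs in $\mathcal G$ gives the required fan, with every colour equal to $\chi$.
\end{proof}

\begin{lemma}\label{lem:step}
There is $c_2=c_2(k)\in(0,c_0)$ such that, if $\gamma_H\leq c_2\alpha$, then there are $t\in\{0,\dots,k-1\}$ and $K\leq H$ satisfying the following.
\begin{enumerate}
\item[(i)] $[H:K]\leq c_2^{-1}\alpha^{-t}$, and $H\to_tK$ if $t\geq1$.
\item[(ii)] $\|h\|_{f,H}\leq c_0\alpha$ for all $h\in K$.
\item[(iii)] Some translate of $f$ equals $\chi$ on at least $(1-\eta)|K|$ points of $K$.
\item[(iv)] If $\alpha<c_2/2$, then $t\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta_0=c_0$ and $\delta_{i+1}=c_1\eta\delta_i'$, where $\delta_i'=\delta'(k,\delta_i)$. Let $c_2=\delta_k'$. For $0\leq i\leq k$, let $t_i\geq0$ be least with $|\Stab(\delta_i)|\geq\delta_i'\alpha^{t_i}|H|$. By Lemma \ref{lem:fan} there is no exact fan of depth $k$, so Lemma \ref{lem:sample} gives $t_i\leq k-1$. Hence $t_{i+1}\leq t_i$ for some $i<k$. Put $t=t_i$, and let $K$ be generated by $\Stab(\delta_{i+1})$. Then $|K|\geq c_2\alpha^t|H|$.

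By Corollary \ref{cor:gap}, $\|h\|_{f,H}\leq\eta\delta_i'\alpha$ on $K$, which gives (ii). Let $R$ be the set of $x\in H$ such that $f(x+h)\neq f(x)$ for more than $\eta|K|$ elements $h\in K$. Markov's inequality gives $|R|\leq\delta_i'|S|$. If $t\geq1$, the minimality of $t_i$ lets us apply Lemma \ref{lem:sample} to $\delta_i$ and $R$. The resulting fan witnesses $H\to_tK$, which proves (i).

Translating $f$ by a point of $S\setminus R$ gives (iii). It also shows that $(1-\eta)|K|\leq|S|$, so $c_2\alpha^t\leq2\alpha$. This gives (iv).
\end{proof}

\subsection{The iteration}\label{ss:iterate}
Put $\alpha_0=c_2/2$. Purity at this fixed level costs only a bounded index.

\begin{lemma}\label{lem:pure}
There is $C_3=C_3(k)$ such that every $H\leq Z$ with $\gamma_H\leq1/C_3$ has an $\alpha_0$-pure subgroup of index at most $C_3$ in $H$.
\end{lemma}

\begin{proof}
Put $L_1=H$. Suppose that $i\leq d$ and $L_i$ is not $\alpha_0$-pure. Provided $\gamma_{L_i}$ is small enough, some $f_i\in\calF$ takes each of the values $0,1$ with density at least $\alpha_0/2$ on $L_i$. Let $\alpha\leq1/2$ be the smaller density. The average of $\|h\|_{f_i,L_i}$ over $L_i$ is at least $2\alpha(1-\alpha)\geq\alpha$, so some $h_i\in L_i$ has norm at least $\alpha$.

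Lemma \ref{lem:step} gives $L_{i+1}\leq L_i$, of relative index at most $c_2^{-1}(2/\alpha_0)^k$, on which this norm is at most $c_0\alpha$. Since these indices are bounded, all the conditions on $\gamma_{L_i}$ hold when $C_3$ is large. By Lemma \ref{lem:binary}, one of $L_1,\dots,L_d$ is $\alpha_0$-pure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
We construct $\alpha_0$-pure subgroups $H_1\geq H_2\geq\cdots$, of indices $n_i$ in $Z$, and integers $r_1<r_2<\cdots\leq k-1$ with $n_i\leq m_{r_i}$. The conditions on $\gamma$ are checked at the end.

If $Z$ is $\alpha_0$-pure, put $H_1=Z$ and $r_1=0$. Otherwise some member of $\calF$ equals $1$ with density at least $\alpha_0/2$. Lemma \ref{lem:step} then gives a subgroup $K_0$ of index $O_k(1)$, and a member of $\calF$ that equals $1$ on at least $(1-\eta)|K_0|$ of its points. Let $H_1\leq K_0$ be given by Lemma \ref{lem:pure}, and put $r_1=1$. If $C_*$ is large, then $n_1\leq C_*\leq m_1$.

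Suppose $H_i$ has been constructed. If it is $\e(n_i)$-pure, we are done. Otherwise some $f\in\calF$ takes one of the values $0,1$ on $H_i$ with density $\alpha$, where $\e(n_i)/2\leq\alpha<\alpha_0$. Lemma \ref{lem:step} gives $1\leq t_i\leq k-1$ and $K_i$ with $H_i\to_{t_i}K_i$. Let $H_{i+1}\leq K_i$ be given by Lemma \ref{lem:pure}, and put $r_{i+1}=r_i+t_i$.

Lemma \ref{lem:compose} shows that $r_{i+1}\leq k-1$; we use its second assertion when $r_1=1$. With $C_4=2^kC_3/c_2$, we have
\[
n_{i+1}\leq C_4\,n_i\,\e(n_i)^{-t_i}\leq m_{r_i}\prod_{j=r_i}^{r_{i+1}-1}\frac{C_*}{\e(m_j)}=m_{r_{i+1}},
\]
provided $C_*\geq C_4$. As the $r_i$ increase strictly, the construction stops, and its last subgroup has the required properties.

Finally, each $n_i$ is at most $m$. So every subgroup used above has index $O_k(m\,\e(m)^{1-k})$ in $Z$, with a constant independent of $C_*$. Every density $\alpha$ used is at least $\min(\alpha_0,\e(m))/2$. All the conditions on $\gamma$ therefore follow from $\gamma\leq\e(m)^k/(C_*m)$, once $C_*$ is large enough.
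\end{proof}

\begin{thebibliography}{99}
\bibitem{AACT} A. Abd Aldaim, G. Conant and C. Terry, \emph{Higher arity stability and the functional order property}, arXiv:2305.13111.
\bibitem{AFZ} N. Alon, J. Fox and Y. Zhao, \emph{Efficient arithmetic regularity and removal lemmas for induced bipartite patterns}, Discrete Anal. (2019).
\bibitem{BFHHL} A. Bhattacharyya, E. Fischer, H. Hatami, P. Hatami and S. Lovett, \emph{Every locally characterized affine-invariant property is testable}, Proc. STOC 2013; arXiv:1212.3849.
\bibitem{Con} G. Conant, \emph{Quantitative structure of stable sets in arbitrary finite groups}, Proc. Amer. Math. Soc. \textbf{149} (2021); arXiv:2004.02819.
\bibitem{CPT} G. Conant, A. Pillay and C. Terry, \emph{A group version of stable regularity}, Math. Proc. Cambridge Philos. Soc. \textbf{168} (2020).
\bibitem{GGMT1} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{On a conjecture of Marton}, Ann. of Math. \textbf{201} (2025).
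\bibitem{GGMT2} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{Marton's conjecture in abelian groups with bounded torsion}, arXiv:2404.02244.
\bibitem{Gr} B. Green, \emph{A Szemer\'edi-type regularity lemma in abelian groups, with applications}, Geom. Funct. Anal. \textbf{15} (2005).
\bibitem{HW} D. Haussler and E. Welzl, \emph{$\e$-nets and simplex range queries}, Discrete Comput. Geom. \textbf{2} (1987).
\bibitem{Ho} W. Hodges, \emph{Encoding orders and trees in binary relations}, Mathematika \textbf{28} (1981).
\bibitem{LS} L. Lov\'asz and B. Szegedy, \emph{Regularity partitions and the topology of graphons}, in An Irregular Mind, Springer, 2010.
\bibitem{Lo} S. Lovett, \emph{The analytic rank of tensors and its applications}, Discrete Anal. (2019).
\bibitem{ST} H. Sheats and C. Terry, \emph{On the linear complexity of subsets of $\F_p^n$ bounded $\VC_2$-dimension}, arXiv:2512.02001.
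\bibitem{TZ} T. Tao and T. Ziegler, \emph{The inverse conjecture for the Gowers norm over finite fields in low characteristic}, Ann. Comb. \textbf{16} (2012).
\bibitem{TW19} C. Terry and J. Wolf, \emph{Stable arithmetic regularity in the finite field model}, Bull. Lond. Math. Soc. \textbf{51} (2019).
\bibitem{TW21} C. Terry and J. Wolf, \emph{Higher-order generalizations of stability and arithmetic regularity}, arXiv:2111.01739.
\bibitem{TW25} C. Terry and J. Wolf, \emph{On the quadratic complexity of subsets of $\F_p^n$ of bounded $\VC_2$-dimension}, preprint, 2025.
\end{thebibliography}

\end{document}
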